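\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\def\les{\lesssim}

\begin{document}

\title{Optimal Rates and Fluctuations for Parabolic Equations\\ with Large Time-dependent Random Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation with a large random potential of finite range of dependence, oscillating on the scale $\eps$ in space and $\eps^\alpha$ in time. We prove homogenization for every complex coupling constant, every dimension $d$ and every $\alpha\geq0$, apart from the case $d=1,\alpha=0$, where the limit is known to be random. We find the exact order of the error in every $L^p$, expand the solution to first order, and identify its fluctuations, both pointwise and against test functions. For bounded potentials the convergence is almost sure, except possibly when $d=2,\alpha=0$.
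\end{abstract}

\section{Introduction}

A rapidly oscillating, centered random potential affects the heat equation only if it is large. At a critical size it acts like a nonzero constant. One would like to know for which scales this happens, how fast, and what the error looks like. Through the Feynman-Kac formula, these are questions about a Brownian motion in random scenery; see the survey \cite{BGreview}.

We consider $\partial_tu_\eps=\frac12\Delta u_\eps+\kappa aV(t/\eps^\alpha,x/\eps)u_\eps$ in $\R^d$, where $\kappa\in\mathbb C$ and $a$ is the critical size. Gu and Bal \cite{GB} proved that $u_\eps(t,x)$ converges in probability to a deterministic limit when $d\geq3$, $\kappa=i$, and $V$ is bounded with a finite range of dependence. Real potentials in $d=1$ are treated in \cite{PP,HPP}, and Gaussian potentials in \cite{Bal10,Bal11}. Rates and fluctuations for time-independent potentials are obtained in \cite{GBweak,GBfluct}. Under the hypothesis of \cite{GB} on $V$, and also for some unbounded $V$, we remove the restrictions on $d$ and $\kappa$, prove matching upper and lower bounds on the error, and describe its leading term.

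One argument covers all $d$ and $\alpha$, and it uses no correctors. We freeze finitely many Brownian paths and average over the potential. A typical path collects very little potential in each correlation cell. The joint Laplace transform of the integrals of the potential along the paths is therefore given by a convergent cluster expansion on a large polydisc, where it factorizes up to a bounded term. Cauchy's formula then bounds all moments of the nonlinear part of $u_\eps$. The tools are classical: the inductive treatment of cluster expansions \cite{KP,Dob} (see \cite{FMN} for related cumulant bounds), the coloring argument of \cite{Janson}, Kac's moment formula, and the dyadic decomposition of Brownian self-intersections \cite{LeGall,Chen}. We prove the versions we need.

Section \ref{sec:main} states the results and compares them with earlier work. Section \ref{sec:paths} contains the estimates on Brownian paths, and Section \ref{sec:expansion} derives the expansion and the upper bound. Lower bounds and fluctuations are in Section \ref{sec:linear}, and almost sure convergence is in Section \ref{sec:as}. Three technical lemmas are proved in the Appendix.

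We write $\E$ and $\|\cdot\|_p$ for the expectation and the $L^p$ norm with respect to the potential, and $\E_B$, $\Pb_B$, $\|\cdot\|_{B,p}$ for those with respect to the Brownian motions. The heat kernel is $q_t$, and $P_t=e^{t\Delta/2}$. A time horizon $T$ is fixed but arbitrary. The notation $X\les Y$ means that $X\leq CY$ for all sufficiently small $\eps$. Here $C$ and the threshold for $\eps$ may depend on the data, on $T$ and on exponents such as $p,q,\theta$, but not on $(t,x)\in[0,T]\times\R^d$ unless this point has been fixed. We write $X\asymp Y$ if $X\les Y\les X$.

\section{Problem setup and main results}
\label{sec:main}

Let $d\geq1$, $\alpha\in[0,\infty)$, $(d,\alpha)\neq(1,0)$, $\kappa\in\mathbb C$ and $\tau=\eps^\alpha$. We study
\begin{equation}
\partial_tu_\eps=\frac12\Delta u_\eps+\kappa V_\eps u_\eps,\qquad V_\eps(t,x)=aV\Big(\frac t\tau,\frac x\eps\Big),\qquad u_\eps(0,\cdot)=f,
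\label{eq:main}
\end{equation}
where $f$ is real, bounded and continuous, and
\begin{equation}
a=\begin{cases}
\eps^{-\alpha/2}&\alpha\geq2,\\
\eps^{-1/2-\alpha/4}&\alpha<2,\ d=1,\\
\eps^{-1}|\log\eps|^{-1/2}&\alpha<2,\ d=2,\\
\eps^{-1}&\alpha<2,\ d\geq3.
\end{cases}
\end{equation}
The field $V$ is real, jointly measurable, stationary and centered, with a continuous covariance $R(t,x)=\E\{V(t,x)V(0,0)\}$. The covariance of $V_\eps$ is $R_\eps(t,x)=a^2R(t/\tau,x/\eps)$.

\begin{assumption}
\label{ass}
For some $M\geq1$, the restrictions of $V$ to any two subsets of $\R^{1+d}$ at distance at least $M$ are independent. In addition, one of the following holds:
\begin{itemize}
\item[(a)] $V$ is bounded;
\item[(b)] $\E\{e^{\delta V(0,0)^2}\}<\infty$ for some $\delta>0$, and $\alpha>0$ or $d=2$;
\item[(c)] $\E\{e^{\delta|V(0,0)|}\}<\infty$ for some $\delta>0$, and $\mathrm{Re}\,\kappa=0$.
\end{itemize}
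\end{assumption}

Case (a) is the hypothesis of \cite{GB}. The solution is given by the Feynman-Kac formula
\begin{equation}
u_\eps(t,x)=\E_B\{f(x+B_t)e^{\kappa X}\},\qquad X=\int_0^tV_\eps(\gamma_s)ds,\qquad \gamma_s=(t-s,x+B_s),
\label{eq:FK}
\end{equation}
which we take as the definition when $V$ is unbounded. Set
\begin{equation}
\rho_\eps=\int_0^\infty\E_B\{R_\eps(-s,B_s)\}ds=a^2\eps^2\int_0^\infty\E_B\{R(\eps^{2-\alpha}s,B_s)\}ds.
\end{equation}
Since $R$ is continuous and compactly supported, $\rho_\eps\to\rho$, where
\begin{equation}
\rho=\begin{cases}
\int_0^\infty R(s,0)ds&\alpha>2,\\[2pt]
\int_0^\infty\E_B\{R(s,B_s)\}ds&\alpha=2,\\[2pt]
\int_0^\infty(2\pi s)^{-1/2}\bar R(s)ds&\alpha<2,\ d=1,\\[2pt]
\frac{2-\alpha}{2\pi}\bar R(0)&\alpha<2,\ d=2,\\[2pt]
\int_0^\infty\E_B\{R(0,B_s)\}ds&\alpha<2,\ d\geq3,
\end{cases}
\qquad \bar R(s)=\int_{\R^d}R(s,y)dy.
\end{equation}
For $d=2$ and $\alpha<2$ this follows from $2\pi|\log\eps|\rho_\eps=\int_{\eps^{2-\alpha}}^M\bar R(s)\frac{ds}{s}+O(1)$, and in the other cases from a change of variables and dominated convergence. Let
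\[
u_0=e^{\kappa^2\rho t}P_tf,\qquad \bar u_\eps=e^{\kappa^2\rho_\eps t}P_tf.
\]
Thus $u_0$ solves $\partial_tu_0=\frac12\Delta u_0+\kappa^2\rho u_0$. The rate $r=r_\eps$ is defined by the table
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
r&d=1&d=2&d=3&d=4&d\geq5\\ \hline
\alpha=0&&|\log\eps|^{-1/2}&\eps^{1/2}&\eps|\log\eps|^{1/2}&\eps\\
0<\alpha<2&\eps^{\alpha/4}&\eps^{\alpha/2}&\eps^{1/2+\alpha/4}&\eps|\log\eps|^{1/2}&\eps\\
\alpha\geq2&\eps^{1/2}&\eps|\log\eps|^{1/2}&\eps&\eps&\eps
\end{array}
\]
We call the data \emph{nondegenerate} if $\kappa\neq0$, $\int_{\R^{1+d}}R>0$, $f\geq0$ and $f\not\equiv0$.

\begin{theorem}[\emph{homogenization at the optimal rate}]
\label{thm:homo}
Let Assumption \ref{ass} hold, and let $p\in[1,\infty)$.
\begin{itemize}
\item[(i)] Uniformly on $[0,T]\times\R^d$,
\[
\|u_\eps-\bar u_\eps\|_p\les r,\qquad\|u_\eps-u_0\|_p\les r+|\rho_\eps-\rho|\to0.
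\]
\item[(ii)] For nondegenerate data and fixed $t>0$, $x\in\R^d$,
\[
\inf_{z\in\mathbb C}\|u_\eps(t,x)-z\|_p\asymp r,\qquad\|u_\eps(t,x)-u_0(t,x)\|_p\asymp r+|\rho_\eps-\rho|.
\]
\item[(iii)] If $V$ is bounded and $(d,\alpha)\neq(2,0)$, then almost surely $u_\eps\to u_0$ locally uniformly on $[0,\infty)\times\R^d$ as $\eps\to0$.
\end{itemize}
\end{theorem}

The explicit term $\rho_\eps-\rho$ vanishes when $\alpha=2$, but it can dominate $r$. For instance, if $\alpha>2$ and $R$ is $C^2$, it equals $\frac12\eps^{\alpha-2}\int_0^\infty s\Delta R(s,0)ds+o(\eps^{\alpha-2})$.

The leading part of $u_\eps-\bar u_\eps$ consists of a term linear in $V$, a drift and a third moment:
\begin{align}
Y_\eps(t,x)&=\E_B\{f(x+B_t)X\}=\int_0^tP_{t-s}[V_\eps(s,\cdot)P_sf](x)ds,\\
b_\eps&=\int_0^\infty\E_B\{B_sR_\eps(-s,B_s)\}ds,\\
\chi_\eps&=\int_{0<s<s'}\E_B\E\{V_\eps(0,0)V_\eps(-s,B_s)V_\eps(-s',B_{s'})\}dsds'.
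\end{align}

\begin{theorem}[\emph{first-order expansion}]
\label{thm:exp}
Under Assumption \ref{ass}, for all $p\in[1,\infty)$ and $\theta>0$, uniformly on $[0,T]\times\R^d$,
\[
\Big\|u_\eps-\bar u_\eps-\kappa e^{\kappa^2\rho_\eps t}Y_\eps-t(\kappa^2b_\eps\cdot\nabla+\kappa^3\chi_\eps)\bar u_\eps\Big\|_p\les r^{2-\theta}.
\]
Moreover, $\|Y_\eps\|_p\les r$ and $|b_\eps|+|\chi_\eps|\les a^{-1}\les r$.
\end{theorem}

Spatial averages fluctuate on the scale $\sigma=a\sqrt{\tau\eps^d}$, which can be much smaller than $r^2$. Let $\dot W$ be the centered Gaussian noise with covariance $(\int R)\,\delta(t-s)\delta(x-y)$ if $\alpha>0$, and $\bar R(t-s)\delta(x-y)$ if $\alpha=0$. Let $U$ solve the Edwards-Wilkinson equation
\begin{equation}
\partial_tU=\frac12\Delta U+\kappa^2\rho U+u_0\dot W,\qquad U(0,\cdot)=0.
\label{eq:EW}
\end{equation}

\begin{theorem}[\emph{fluctuations}]
\label{thm:fluct}
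Let Assumption \ref{ass} hold.
\begin{itemize}
\item[(i)] Jointly for finitely many $t>0$ and real $g\in L^1\cap L^\infty(\R^d)$,
\[
\frac1\sigma\int(u_\eps-\E\{u_\eps\})(t,x)g(x)dx\Rightarrow\kappa\int U(t,x)g(x)dx.
\]
\item[(ii)] Fix $t>0$ and $x\in\R^d$. If $\alpha=2,d\geq3$ or $\alpha<2,d\geq5$, then
\[
\eps^{-1}(u_\eps-\E\{u_\eps\})(t,x)-\kappa u_0(t,x)\Phi(t/\tau,x/\eps)\to0\quad\text{in }L^2,
\]
where $\Phi(t,x)=\int_0^\infty\E_B\{V(t-s1_{\alpha=2},x+B_s)\}ds$ is the stationary corrector. In all other cases, for nondegenerate data, $\|Y_\eps(t,x)\|_2\asymp r$ and
\[
\frac{u_\eps(t,x)-\bar u_\eps(t,x)}{\|Y_\eps(t,x)\|_2}\Rightarrow\kappa e^{\kappa^2\rho t}N(0,1).
\]
\end{itemize}
\end{theorem}

\subsection{Remarks on the hypotheses and on earlier results}

The range of parameters cannot be enlarged: the limit is random when $d=1,\alpha=0$ \cite{PP}, and when $\alpha=\infty$ \cite{GB}. In \cite{GB} the case $d=2,\alpha\leq2$ is left open, and an error estimate for $\alpha<2$ is mentioned but not stated.

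For time-independent potentials with $\kappa=i$ and $d\geq3$, the first row of the table is the $L^1$ bound of \cite{GBweak}. In that setting \cite{GBfluct} proves pointwise Gaussian limits for Gaussian or Poissonian potentials in $d=3$ and, with constant $f$, in $d=4$. It also gives an expansion with a corrector and a bias in $d\geq5$. These results are the models for Theorems \ref{thm:exp} and \ref{thm:fluct}(ii).

Limits of the form \eqref{eq:EW} were known for Gaussian potentials: see \cite{Bal10} for time-independent potentials and short times, and \cite{GRZ,GT,Kot} for $\alpha=2$. The last three papers allow stronger couplings than ours, and \cite{GRZ} points out that its method gives Theorem \ref{thm:fluct}(i) for its Gaussian potentials when $\alpha=2$, $d\geq3$. On the other hand, \cite{PP,HPP,GBweak} allow an infinite range of dependence, which we do not treat.

\begin{remark}
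The restriction in (b) is necessary. Let $V\not\equiv0$ be Gaussian, $\alpha=0$, $d\geq3$, $f\equiv1$ and $\kappa\in\R$. Choose $t,\delta>0$ so that $R(s,y)\geq R(0,0)/2$ for $|s|\leq t$, $|y|\leq2\delta$. Keeping only the paths that stay in the ball of radius $\delta\eps$ gives
\[
\E\{u_\eps(t,x)\}\gtrsim\exp\big(\eps^{-2}[\kappa^2R(0,0)t^2/4-C_dt/\delta^2]\big),
\]
which diverges if $\kappa$ is large.
\end{remark}

\begin{remark}
When $\mathrm{Re}\,\kappa=0$, finite range and finite variance suffice for $u_\eps\to u_0$ in $L^p$. Let $V^n$ be $(-n)\vee V\wedge n$ minus its mean. By Proposition \ref{prop:paths} below,
\[
\|u_\eps-u_\eps^n\|_2^2\les\E\E_B\{(X-X^n)^2\}\les\|V(0,0)-V^n(0,0)\|_2^2
\]
uniformly in $n$ and $\eps$. The covariances converge uniformly and have a common compact support, so $\rho^n\to\rho$. It remains to apply Theorem \ref{thm:homo} to $V^n$ and to use $|u_\eps|\leq\|f\|_\infty$.
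\end{remark}

\section{Brownian paths: intersections and exponential moments}
\label{sec:paths}

Let $\phi$ be the indicator function of $\{(s,y):|s|\leq2M\tau,\ |y|_\infty\leq2M\eps\}$, so that $|R_\eps|\les a^2\phi$. Define
\[
\mu(s)=1\wedge\eps^ds^{-d/2},\qquad v(h)=a^2\int_0^\infty e^{-s/h}(s\wedge\tau)\mu(s)ds.
\]
Then $\sup_y\Pb_B(|y+B_s|_\infty\leq2M\eps)\les\mu(s)$. The function $v$ is increasing, and $v(Lh)\leq L^2v(h)$ for $L\geq1$ because $\mu$ is nonincreasing. Direct integration shows that, for each fixed $L>0$,
\begin{equation}
a^2\int_0^\infty e^{-s/(L\tau)}\mu(s)ds\asymp1,\qquad v(L)\asymp a^2\int_0^1(s\wedge\tau)\mu(s)ds\asymp r^2.
\label{eq:scales}
\end{equation}
These relations explain the choice of $a$ and $r$. From the definitions we also read off
\begin{equation}
\eps\wedge\sqrt\tau\les a^{-1}\les r,\qquad r^d\les\sigma.
\label{eq:order}
\end{equation}

Partition space-time into the cells
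\[
Q_c=\{(s,y):(s/\tau,y/\eps)\in M(c+[0,1)^{1+d})\},\qquad c\in\Z^{1+d}.
\]
Two cells $c,c'$ are \emph{adjacent}, written $c\sim c'$, if $|c-c'|_\infty\leq1$. In particular $c\sim c$. If no cell of one family is adjacent to a cell of another, the restrictions of $V_\eps$ to the two families are independent.

For paths $\gamma,\gamma'$ as in \eqref{eq:FK}, set
\[
l(c)=a\int_0^t1_{Q_c}(\gamma_s)ds,\qquad l_*=\max_cl(c),\qquad I(\gamma,\gamma')=a^2\iint\phi(\gamma_s-\gamma'_{s'})dsds',
\]
and $S=I(\gamma,\gamma)$. With $[l,l']=\sum_{c\sim c'}l(c)l'(c')$, we have
\begin{equation}
[l,l']\leq I(\gamma,\gamma')\leq\sum_{|e|_\infty\leq2}\sum_cl(c)l'(c+e).
\label{eq:Il}
\end{equation}
Finally, let $\Lambda_2=\frac12\E\{X^2\}$ and $\Lambda_3=\frac16\E\{X^3\}$. Both are functions of the path.

The later sections use the following two propositions.

\begin{proposition}
\label{prop:paths}
For each integer $q\geq2$, and for independent paths $\gamma,\gamma'$ with arbitrary starting points,
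\[
\|l_*\|_{B,q}\les r^{1-2/q},\quad\|S\|_{B,q}\les1,\quad\|I(\gamma,\gamma')\|_{B,q}\les r^2,\quad\|\Lambda_2-\rho_\eps t\|_{B,q}\les r.
\]
\end{proposition}

\begin{proposition}
\label{prop:moments}
For each $q\geq2$, $\E\E_B\{|X|^q+|e^{\kappa X}|^q\}\les1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:paths}]
Lemma \ref{lem:kac}(i) gives $\E_B\{l_*^q\}\les a^{2-q}$, and the first bound follows from \eqref{eq:order}. Next, $S\leq2\int_0^tA_sds$, where each
\[
A_s=a^2\int_0^\infty\phi(s',B_{s+s'}-B_s)ds'
\]
has the law of the variable $A$ in that lemma. Minkowski's inequality gives the second bound. The third follows from Lemma \ref{lem:kac}(ii) and \eqref{eq:scales}.

For the last bound, write $\Lambda_2=\int_{0<s<s'<t}R_\eps(\gamma_{s'}-\gamma_s)dsds'$. Its mean satisfies
\[
|\E_B\{\Lambda_2\}-\rho_\eps t|\leq\int_0^\infty s\,\E_B\{|R_\eps(-s,B_s)|\}ds\les a^2\int_0^{M\tau}s\mu(s)ds\les r^2.
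\]
Let $h_n=2^{-n}t$. The triangle $\{0<s<s'<t\}$ is, up to a null set, the disjoint union of the squares
\[
[(2k-2)h_n,(2k-1)h_n]\times[(2k-1)h_n,2kh_n],\qquad n\geq1,\quad1\leq k\leq2^{n-1}.
\]
For fixed $n$, the integrals over these squares are independent. Viewed from the time $(2k-1)h_n$, the past and future increments form two independent Brownian motions. So by Lemma \ref{lem:kac}(iii), each integral has $L^q$ norm $\les v(h_n\wedge\tau)$. The Marcinkiewicz-Zygmund inequality yields
\[
\|\Lambda_2-\E_B\{\Lambda_2\}\|_{B,q}\les\sum_nh_n^{-1/2}v(h_n\wedge\tau).
\]
Since
\[
\sum_nh_n^{-1/2}e^{-s/(h_n\wedge\tau)}\leq e^{-s/2\tau}\sum_nh_n^{-1/2}e^{-s/2h_n}\les s^{-1/2}e^{-s/2\tau},
\]
the Cauchy-Schwarz inequality and \eqref{eq:scales} bound this norm by a constant times
\[
a^2\int_0^\infty(s\wedge\tau)^{1/2}e^{-s/2\tau}\mu(s)ds\les v(2\tau)^{1/2}\les r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:moments}]
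By Lemma \ref{lem:linear} and \eqref{eq:Il}, $\E\{|X|^q\}\les S^{q/2}$. This bounds the first term and settles case (c).

In cases (a) and (b), the same lemma gives $\E\{|e^{\kappa X}|^q\}\leq e^{CS}$. Let $L=T/\eps$ if $\alpha=0$ and $d\geq3$, and $L=\infty$ otherwise. When $L<\infty$ we are in case (a), and $|X|\leq\|V\|_\infty L$. It therefore suffices to prove that
\begin{equation}
\E_B\{e^{K(S\wedge L)}\}\les1\quad\text{for every fixed }K\geq1.
\label{eq:expS}
\end{equation}

Divide $[0,t]$ into $m$ equal intervals with endpoints $t_i$. Then
\[
S\wedge L\leq\sum_{i=1}^mS_i+2\sum_{i=1}^{m-1}J_i\wedge L,
\]
where $S_i$ and $J_i$ are the integrals of $a^2\phi(\gamma_s-\gamma_{s'})$ over $[t_{i-1},t_i]^2$ and $[0,t_i]\times[t_i,t]$ respectively. The $S_i$ are independent and $S_i\leq2\int_{t_{i-1}}^{t_i}A_sds$. By Jensen's inequality and Lemma \ref{lem:kac}(i), we can choose $m$, independent of $\eps$, so that
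\[
\E_B\{e^{2KS_i}\}\leq\E_B\{e^{4KTA/m}\}\leq2.
\]
Each $J_i$ is stochastically dominated by the variable $J=J(T)$ of Lemma \ref{lem:kac}(iii). By H\"older's inequality, \eqref{eq:expS} will follow once we show that $\E_B\{e^{K(J\wedge L)}\}\les1$ for every fixed $K\geq1$.

For this, we claim that
\begin{equation}
\sup_{1\leq k\leq3KL}k\,v(\tau/k)\to0\quad\text{as }\eps\to0.
\label{eq:small}
\end{equation}
There are three cases.
\begin{itemize}
\item If $\alpha>0$, then $kse^{-ks/\tau}\leq2\tau e^{-s/2\tau}$, so $kv(\tau/k)\les\tau$ by \eqref{eq:scales}.
\item If $\alpha=0$ and $d=2$, then $s\mu(s)\leq\eps^2$, so $kv(1/k)\leq a^2\eps^2=|\log\eps|^{-1}$.
\item If $\alpha=0$ and $d\geq3$, then $s\mu(s)\leq\eps^3s^{-1/2}$, so $kv(1/k)\les\eps\sqrt k\les\sqrt\eps$.
\end{itemize}
Now let $1\leq y\leq L$ and $k=\lceil2Ky\rceil\leq3Ky$. By Markov's inequality, Lemma \ref{lem:kac}(iii) and \eqref{eq:small}, for small $\eps$,
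\[
\Pb_B(J>y)\leq\big(Ck^2v(\tau/k)/y\big)^k\leq\big(3CK\,kv(\tau/k)\big)^k\leq e^{-k}\leq e^{-2Ky}.
\]
Integrating this tail bound proves \eqref{eq:expS}.
\end{proof}

\section{Frozen paths: cluster expansion and error estimate}
\label{sec:expansion}

Fix $\theta\in(0,\frac14)$, and write $\beta=\kappa^2\rho_\eps t$ and $\lambda=r^{1-\theta}$. We estimate the random part of $u_\eps$ and its mean separately.

\begin{proposition}
\label{prop:random}
Let $\mathcal E=u_\eps-\E\{u_\eps\}-\kappa e^\beta Y_\eps$. For $p\in[1,\infty)$ and $g\in L^1\cap L^\infty$,
\[
\|\mathcal E(t,x)\|_p\les r^{2-3\theta},\qquad\Big\|\int\mathcal E(t,x)g(x)dx\Big\|_2\les\sigma r^{1-2\theta}.
\]
\end{proposition}

\begin{proposition}
\label{prop:mean}
We have $|b_\eps|+|\chi_\eps|\les a^{-1}$ and
\[
|\E\{u_\eps\}-\bar u_\eps-t(\kappa^2b_\eps\cdot\nabla+\kappa^3\chi_\eps)\bar u_\eps|\les r^{2-4\theta}.
\]
\end{proposition}

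In the notation of Lemma \ref{lem:linear}, $Y_\eps(t,x)=X(\nu)$ for a measure $\nu$ with $l_\nu(c)\leq\|f\|_\infty\E_B\{l(c)\}$. By \eqref{eq:Il}, Proposition \ref{prop:paths} and Lemma \ref{lem:kac}(i),
\begin{equation}
\sum_cl_\nu(c)^2\les r^2,\qquad\max_cl_\nu(c)\les a^{-1}.
\label{eq:Ynu}
\end{equation}
Hence $\|Y_\eps\|_p\les r$. Since $\theta$ is arbitrary and $t|\nabla P_tf|\les1$, the two propositions imply Theorems \ref{thm:exp} and \ref{thm:homo}(i).

\subsection{Typical paths}

Fix $n\geq1$. Let $\gamma^1,\ldots,\gamma^n$ be independent paths started from $(t,x_1),\ldots,(t,x_n)$, and mark the associated quantities by a superscript. We call the tuple \emph{typical} if, for all $j$ and all $j'\neq j$,
\[
l_*^j\leq\lambda,\qquad|\Lambda_2^j-\rho_\eps t|\leq\lambda,\qquad S^j\leq r^{-\theta},\qquad I(\gamma^j,\gamma^{j'})\leq\lambda^2.
\]
By Proposition \ref{prop:paths} and Markov's inequality, uniformly in the starting points,
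\begin{equation}
\Pb_B(\text{the tuple is not typical})\les r^K\quad\text{for every }K.
\label{eq:atypical}
\end{equation}

For a typical tuple, Lemma \ref{lem:cluster} applies on the polydisc $|z_j|\leq\varrho:=\delta_0/\lambda$. Note that $\varrho\geq2|\kappa|$ for small $\eps$. Together with \eqref{eq:Il}, the lemma gives
\begin{equation}
\E\Big\{\prod_je^{z_jX^j-\Lambda^j(z_j)}\Big\}=e^{H(z)},\qquad|H(z)|\les\lambda^{-2}\sum_{j<j'}I(\gamma^j,\gamma^{j'})\les1,
\label{eq:H}
\end{equation}
where $e^{\Lambda^j(z)}=\E\{e^{zX^j}\}$. For each path in the tuple, it also gives $|\Lambda_3|\les r^{1-2\theta}$ and
\[
\Lambda(\kappa)=\kappa^2\Lambda_2+\kappa^3\Lambda_3+O(r^{2-3\theta}).
\]
Consequently
\begin{equation}
e^{\Lambda(\kappa)-\beta}=1+\kappa^2(\Lambda_2-\rho_\eps t)+\kappa^3\Lambda_3+O(r^{2-4\theta})=1+O(r^{1-2\theta}).
\label{eq:single}
\end{equation}

\subsection{The random part: Cauchy's formula}

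\begin{proof}[Proof of Proposition \ref{prop:random}]
We have $\mathcal E(t,x)=\E_B\{f(x+B_t)F\}$, where
\[
F=e^{\kappa X}-\E\{e^{\kappa X}\}-\kappa e^\beta X.
\]
For a path in a typical tuple, the function $\psi(z)=e^{zX-\Lambda(z)}$ is analytic on $|z|\leq\varrho$, with $\psi(0)=1$ and $\psi'(0)=X$. Therefore
\[
F=e^{\Lambda(\kappa)}\big(\psi(\kappa)-\psi(0)-\kappa\psi'(0)\big)+\kappa(e^{\Lambda(\kappa)}-e^\beta)\psi'(0)=\frac1{2\pi i}\oint_{|z|=\varrho}\psi(z)k(z)dz,
\]
where
\[
k(z)=\frac{\kappa^2e^{\Lambda(\kappa)}}{z^2(z-\kappa)}+\frac{\kappa(e^{\Lambda(\kappa)}-e^\beta)}{z^2}.
\]
The kernel $k$ does not depend on the realization of $V$, and $\oint k\,dz=0$. By \eqref{eq:single},
\[
\oint|k(z)||dz|\les\lambda^2+r^{1-2\theta}\lambda\les r^{2-3\theta}.
\]
The conjugate $\bar F$ has the same representation with $\bar\kappa$ in place of $\kappa$.

Let $n$ be even. Let $F^j$ be the variable $F$ of the path $\gamma^j$ if $j$ is odd, and its conjugate if $j$ is even. For a typical tuple, \eqref{eq:H} gives
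\[
\E\Big\{\prod_jF^j\Big\}=\frac1{(2\pi i)^n}\oint\cdots\oint(e^{H(z)}-1)\prod_jk^j(z_j)dz_j,
\]
and hence
\begin{equation}
\Big|\E\Big\{\prod_jF^j\Big\}\Big|\les r^{(2-3\theta)n}\lambda^{-2}\sum_{j<j'}I(\gamma^j,\gamma^{j'})\les r^{(2-3\theta)n}.
\label{eq:key}
\end{equation}
By Proposition \ref{prop:moments}, all moments of $F$ under $\E\E_B$ are bounded. By H\"older's inequality and \eqref{eq:atypical}, the tuples that are not typical contribute $O(r^K)$ to $\E_B|\E\{\prod_jF^j\}|$, for every $K$. Taking all $x_j=x$, we obtain
\[
\E\{|\mathcal E(t,x)|^n\}\leq\|f\|_\infty^n\,\E_B\Big|\E\Big\{\prod_jF^j\Big\}\Big|\les r^{(2-3\theta)n}.
\]

For the second estimate take $n=2$, and use the first inequality of \eqref{eq:key}:
\[
\Big\|\int\mathcal Eg\Big\|_2^2\les\iint|g(x_1)g(x_2)|\big(r^{2-4\theta}\E_B\{I(\gamma^1,\gamma^2)\}+r^{2d+2}\big)dx_1dx_2.
\]
For every realization of the two Brownian motions, $\int I(\gamma^1,\gamma^2)dx_2\les a^2\tau\eps^d=\sigma^2$. Since $r^{2d}\les\sigma^2$, the right side is $\les\sigma^2r^{2-4\theta}$.
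\end{proof}

\subsection{The mean: drift and third moment}

\begin{proof}[Proof of Proposition \ref{prop:mean}]
We use \eqref{eq:single} on typical paths, and \eqref{eq:atypical} with Proposition \ref{prop:moments} on the others. This gives
\begin{equation}
e^{-\beta}\E\{u_\eps\}=P_tf+\E_B\big\{f(x+B_t)[\kappa^2(\Lambda_2-\rho_\eps t)+\kappa^3\Lambda_3]\big\}+O(r^{2-4\theta}).
\label{eq:mean}
\end{equation}
Let $\Gamma(t,x)=tP_tf(x)$ for $t\geq0$, and $\Gamma=0$ for $t<0$. Since $f$ is bounded, $\Gamma$ is Lipschitz in $t$, and $\nabla\Gamma,\nabla^2\Gamma$ are bounded for $t\leq T$. For $k=1,2$ we have $\E_B\{|B_s|^k\phi(s,B_s)\}\les(\eps\wedge\sqrt s)^k\mu(s)$. So \eqref{eq:scales} and \eqref{eq:order} give
\begin{equation}
a^2\int_0^\infty\E_B\{w\,\phi(s,B_s)\}ds\les\begin{cases}1&w=1,\\a^{-1}&w=|B_s|,\\r^2&w=s+|B_s|^2.\end{cases}
\label{eq:weights}
\end{equation}
In particular $|b_\eps|\les a^{-1}$. By the independence of increments, Taylor's formula and \eqref{eq:weights},
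\begin{align*}
\E_B\{f(x+B_t)\Lambda_2\}&=\int_0^\infty\E_B\{\Gamma(t-s,x+B_s)R_\eps(-s,B_s)\}ds\\
&=\rho_\eps\Gamma(t,x)+b_\eps\cdot\nabla\Gamma(t,x)+O(r^2).
\end{align*}

Let $R_3(s,s')=\E\{V_\eps(0,0)V_\eps(-s,B_s)V_\eps(-s',B_{s'})\}$. A third moment of $V$ vanishes if one of the three points is at distance at least $M$ from the other two. Thus
\[
|R_3(s,s')|\les a^3\phi(s,B_s)\phi(s'-s,B_{s'}-B_s).
\]
The two increments are independent, so \eqref{eq:weights} gives $|\chi_\eps|\les a^{-1}$. As $\Gamma$ is Lipschitz, it also gives
\begin{align*}
\E_B\{f(x+B_t)\Lambda_3\}&=\int_{0<s<s'}\E_B\{\Gamma(t-s',x+B_{s'})R_3(s,s')\}dsds'\\
&=\chi_\eps\Gamma(t,x)+O\big(a^{-1}(a^{-1}+r^2)\big).
\end{align*}
The last error is $O(r^2)$. Inserting the two formulas in \eqref{eq:mean} proves the proposition.
\end{proof}

\section{The linear term: lower bound and fluctuations}
\label{sec:linear}

\subsection{Optimality of the rate}

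\begin{proof}[Proof of Theorem \ref{thm:homo}(ii)]
We first show that $\|Y_\eps(t,x)\|_2\gtrsim r$. Write
\[
Y_\eps(t,x)=\int_0^t\int q_s(y)P_{t-s}f(x+y)V_\eps(t-s,x+y)dyds.
\]
The Fourier transform $\hat R$ is continuous, nonnegative, and positive at the origin. So there is a product of Fej\'er kernels $\Psi\geq0$, with $\Psi(0)>0$, such that $\hat\Psi\leq\hat R$. Replacing $R$ by $\Psi$ can only decrease the quadratic form $\E\{Y_\eps^2\}$, and it makes the integrand nonnegative. For some $c_0>0$ we have $\Psi(s,y)\geq c_0$ when $|s|,|y|\leq c_0$, and $P_{t-s}f(x+y)\geq c_0$ when $s\leq t/2$, $|y|\leq1$. Hence, with $B,B'$ independent,
\[
\E\{Y_\eps^2\}\gtrsim a^2\int_{0<s<s'<t/2}1_{s'-s\leq c_0\tau}\,\Pb_B\big(|B_s|\leq\sqrt s\wedge\tfrac12,\ |B'_{s'}-B_s|\leq c_0\eps\big)dsds'.
\]
The first event in the probability has probability bounded below. Given $B_s$ in that event, the second has probability $\gtrsim\mu(s')$. By \eqref{eq:scales},
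\[
\E\{Y_\eps^2\}\gtrsim a^2\int_0^{t/2}(s'\wedge c_0\tau)\mu(s')ds'\gtrsim r^2.
\]

Let $D=u_\eps(t,x)-\E\{u_\eps(t,x)\}$. Proposition \ref{prop:random} now gives $\|D\|_2\gtrsim r$ and $\|D\|_4\les r$. By H\"older's inequality, $\|D\|_1\geq\|D\|_2^3/\|D\|_4^2\gtrsim r$. Therefore $\|u_\eps-z\|_1\geq\frac12\|D\|_1\gtrsim r$ for every $z\in\mathbb C$.

We also have $\|u_\eps-u_0\|_1\geq|\bar u_\eps-u_0|-Cr$, and $|\bar u_\eps-u_0|\asymp|\rho_\eps-\rho|$ because $\kappa\neq0$ and $tP_tf(x)>0$. Combining the two lower bounds gives $\|u_\eps-u_0\|_1\gtrsim r+|\rho_\eps-\rho|$. The upper bounds are in part (i).
\end{proof}

\subsection{Limit laws}

We use the following criterion. Let $\nu_\eps$ be finite signed measures such that, in the notation of Lemma \ref{lem:linear},
\begin{equation}
\sum_cl_{\nu_\eps}(c)^2\les1,\qquad\max_cl_{\nu_\eps}(c)\to0,\qquad\E\{X(\nu_\eps)^2\}\to\varsigma^2.
\label{eq:clt}
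\end{equation}
Then $X(\nu_\eps)\Rightarrow N(0,\varsigma^2)$. Indeed, by Lemma \ref{lem:linear} we may truncate $\nu_\eps$ to a compact set at a cost $o(1)$ in $L^2$. Lemma \ref{lem:cluster} then gives $\Lambda(iz)\to-\varsigma^2z^2/2$ for every real $z$.

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
(i) By Proposition \ref{prop:random}, it suffices to consider
\[
\frac1\sigma\int Y_\eps(t,x)g(x)dx=\frac1\sigma\iint hV_\eps,\qquad h(s,y)=1_{[0,t]}(s)P_{t-s}g(y)P_sf(y).
\]
Note that $\int U(t,x)g(x)dx=e^{\kappa^2\rho t}\iint h\dot W$. Any linear combination of such functions $h$ lies in $L^1\cap L^\infty(\R^{1+d})$. It is therefore enough to prove $\sigma^{-1}\iint hV_\eps\Rightarrow\iint h\dot W$ for every real $h$ in this space.

For $\nu_\eps=\sigma^{-1}h\,dsdy$ we have $\sum_cl_{\nu_\eps}(c)^2\les\|h\|_{L^2}^2$ and $\max_cl_{\nu_\eps}(c)\les\sqrt{\tau\eps^d}\to0$. The variance equals $\iint R(s,y)\tilde h(\tau s,\eps y)dsdy$, where $\tilde h(z)=\int h(z+z')h(z')dz'$ is bounded and continuous. It converges to $\tilde h(0)\int R$ if $\alpha>0$, and to $\int\bar R(s)\tilde h(s,0)ds$ if $\alpha=0$. In both cases the limit is the variance of $\iint h\dot W$, so \eqref{eq:clt} applies.

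(ii) In the first two cases $r=a^{-1}=\eps$, and Brownian scaling gives
\[
\frac{Y_\eps(t,x)}\eps=\int_0^{t/\eps^2}\E_B\Big\{P_{t-\eps^2s}f(x+\eps B_s)\,V\Big(\frac t\tau-\eps^{2-\alpha}s,\frac x\eps+B_s\Big)\Big\}ds.
\]
Fix $L\geq1$. The variance of the part $s>L$ is at most a constant times
\[
\iint_{s,s'>L}1_{\eps^{2-\alpha}|s-s'|\leq M}(s+s')^{-d/2}dsds'\les\begin{cases}L^{1-d/2}&\alpha=2,\ d\geq3,\\L^{2-d/2}&\alpha<2,\ d\geq5.\end{cases}
\]
The same bound holds for the integral defining $\Phi$, which therefore converges in $L^2$. By stationarity, the $L^2$ continuity of $V$ and the continuity of $P_tf$, the part $s\leq L$ differs from the corresponding part of $P_tf(x)\Phi(t/\tau,x/\eps)$ by $o(1)$ in $L^2$. We let $\eps\to0$ and then $L\to\infty$, and conclude by Proposition \ref{prop:random}.

In all other cases the table shows that $ar\to\infty$. So Theorem \ref{thm:exp} gives $u_\eps-\bar u_\eps=\kappa e^\beta Y_\eps+o(r)$ in $L^2$. We proved above that $\|Y_\eps\|_2\asymp r$. By \eqref{eq:Ynu}, the measures $\nu/\|Y_\eps\|_2$ satisfy \eqref{eq:clt} with $\varsigma=1$.
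\end{proof}

\section{Bounded potentials: almost sure convergence}
\label{sec:as}

\begin{proof}[Proof of Theorem \ref{thm:homo}(iii)]
Let $w_\eps=u_\eps-P_tf$ and $\mathcal D_n=[2^{-n-1},2^{-n}]\times[0,T]\times[-T,T]^d$. Below, $N$ denotes exponents that depend only on $d$ and $\alpha$. We first prove that, for every $p$ and all $(\eps,z),(\eps',z')\in\mathcal D_n$,
\begin{equation}
\|w_\eps(z)-w_{\eps'}(z')\|_p\les2^{Nn}(|\eps-\eps'|+|z-z'|)^{1/4}.
\label{eq:holder}
\end{equation}
We use the elementary bound
\begin{equation}
\|q_s(\cdot-y)-q_{s'}(\cdot-y')\|_{L^1}\leq C_d\,s^{-1/2}(|y-y'|+|s-s'|^{1/2}).
\label{eq:tv}
\end{equation}
For $\eps=\eps'$, \eqref{eq:holder} follows from Duhamel's formula $w_\eps=\kappa\int_0^tP_{t-s}[V_\eps u_\eps(s)]ds$, from \eqref{eq:tv}, and from $\|V_\eps u_\eps\|_p\les a$.

For $z=z'$, introduce
\[
Z_\eps(t,x)=\E_B\{X\}=a\tau\int_0^{t/\tau}\int q_{(t-\tau s)/\eps^2}(y-x/\eps)V(s,y)dyds.
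\]
Since $V$ is bounded, \eqref{eq:tv} gives the deterministic bound
\[
|Z_\eps-Z_{\eps'}|(t,x)\les2^{Nn}(1+|x|)|\eps-\eps'|^{1/2},\qquad t\leq T,\ x\in\R^d.
\]
Let $X'$ be the integral of $V_{\eps'}$ along the same path as $X$. By the Markov property,
\[
\E_B\{(X-X')^2\}=2\E_B\int_0^t(V_\eps-V_{\eps'})(\gamma_s)(Z_\eps-Z_{\eps'})(\gamma_s)ds\les2^{Nn}|\eps-\eps'|^{1/2}.
\]
Now $|e^{\kappa X}-e^{\kappa X'}|\leq|\kappa||X-X'|(|e^{\kappa X}|+|e^{\kappa X'}|)$. The Cauchy-Schwarz inequality in $\E_B$ and Proposition \ref{prop:moments} give \eqref{eq:holder}. The same computations with the bound $|X|\leq aT\|V\|_\infty$ show that $w$ is continuous in $(\eps,t,x)$ for every realization.

By Kolmogorov's criterion, the $\frac18$-H\"older seminorm of $w$ on $\mathcal D_n$ has expectation $\les2^{Nn}$. By the Borel-Cantelli lemma, it is almost surely at most $2^{(N+1)n}$ for large $n$. Take a grid of mesh $2^{-8(N+2)n}$ in $\mathcal D_n$. The oscillation of $w$ between neighboring grid points then tends to zero almost surely.

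The grid has $O(2^{N'n})$ points, where $N'$ does not depend on $p$. Since $(d,\alpha)\neq(2,0)$, $r$ is bounded by a positive power of $\eps$. Part (i) with $p$ large and a union bound show that, almost surely for large $n$, $|u_\eps-\bar u_\eps|\leq r^{1/2}$ at all grid points. Finally, $\bar u_\eps\to u_0$ uniformly and $u_0-P_tf$ is continuous. Hence $\sup_{\mathcal D_n}|u_\eps-u_0|\to0$ almost surely. Taking $T=1,2,\ldots$ finishes the proof.
\end{proof}

\appendix
\section{Technical Lemmas}

For a finite signed measure $\nu$ on $\R^{1+d}$, let $X(\nu)=\int V_\eps d\nu$ and $l_\nu(c)=a|\nu|(Q_c)$. Then $X(\nu)=\sum_cl_\nu(c)\xi_c$, where $\xi_c=l_\nu(c)^{-1}\int_{Q_c}V_\eps d\nu$, and $\xi_c=0$ if $l_\nu(c)=0$. Each $\xi_c$ is centered and depends only on $V_\eps$ in $Q_c$. Moreover, $|\xi_c|$ is at most an average of values of $|V|$. By Jensen's inequality, $\xi_c$ inherits the moment bounds of $V(0,0)$.

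We split $\Z^{1+d}$ into $N_0=2^{d+1}$ classes according to the parities of the coordinates. Variables attached to distinct cells of one class are mutually independent.

\begin{lemma}
\label{lem:linear}
For $q\geq2$, $\|X(\nu)\|_q\leq C_q\|l_\nu\|_{\ell^2}$. In cases (a) and (b), also $\E\{e^{zX(\nu)}\}\leq\exp(Cz^2\|l_\nu\|_{\ell^2}^2)$ for all real $z$.
\end{lemma}

\begin{proof}
For the first bound, apply the Marcinkiewicz-Zygmund inequality in each class and add. In cases (a) and (b), $\E\{e^{z\xi_c}\}\leq e^{Cz^2}$ for all real $z$. H\"older's inequality over the classes then gives
\[
\E\{e^{zX(\nu)}\}\leq\prod_c\E\{e^{N_0zl_\nu(c)\xi_c}\}^{1/N_0}\leq\exp(CN_0z^2\|l_\nu\|^2_{\ell^2}).\qedhere
\]
\end{proof}

\begin{lemma}
\label{lem:cluster}
Let $\nu^1,\ldots,\nu^n$ be finite signed measures with compact support. Write $X^j=X(\nu^j)$, $l^j=l_{\nu^j}$ and $l_*^j=\max_cl^j(c)$. There are $\delta_0,C>0$, depending only on $n$, $d$ and the law of $V$, such that for complex $z_j$ with $|z_j|l_*^j\leq\delta_0$,
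\[
\E\Big\{\exp\sum_jz_jX^j\Big\}=\exp\Big(\sum_j\Lambda^j(z_j)+H(z)\Big),\qquad|H(z)|\leq C\sum_{j<j'}|z_jz_{j'}|[l^j,l^{j'}].
\]
Here $\Lambda^j(z)=\sum_{k\geq2}\Lambda_k^jz^k$ is the cumulant generating function of $X^j$, and
\[
|\Lambda^j_k|\leq C[l^j,l^j]\,(l_*^j/2\delta_0)^{k-2}.
\]
\end{lemma}

\begin{proof}
Let $y=(y_{j,c})$ be complex variables with $|y_{j,c}|\leq\delta_1$. For a finite set $\A$ of cells, put
\[
h_c=\exp\Big(\sum_jy_{j,c}\xi_c^j\Big)-1,\qquad Z_\A(y)=\E\Big\{\prod_{c\in\A}(1+h_c)\Big\}.
\]
By Jensen's inequality, $\|h_c\|_{N_0}\leq\eta:=\|e^{n\delta_1|V(0,0)|}-1\|_{N_0}$, and $\eta\to0$ as $\delta_1\to0$. H\"older's inequality over the classes gives $\E\{\prod_{c\in\K}|h_c|\}\leq\eta^{|\K|}$ for every finite $\K$. In particular $Z_\A$ is analytic if $\delta_1$ is small.

We claim that, for $\delta_1$ small enough,
\begin{equation}
Z_\A\neq0\quad\text{and}\quad|Z_\A/Z_{\A\setminus c}-1|\leq\tfrac12\quad\text{for all }\A\text{ and }c\in\A.
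\label{eq:ratio}
\end{equation}
The proof is by induction on $|\A|$. Expand the product in $Z_\A$, and group the subsets containing $c$ according to the connected component $\K$ of $c$. Writing $\bar\K$ for the set of cells adjacent to $\K$, independence gives
\[
Z_\A-Z_{\A\setminus c}=\sum_{\substack{c\in\K\subset\A\\\K\text{ connected}}}\E\Big\{\prod_{c'\in\K}h_{c'}\Big\}Z_{\A\setminus\bar\K}.
\]
By the induction hypothesis, $|Z_{\A\setminus\bar\K}|\leq2^{|\bar\K|}|Z_{\A\setminus c}|$, and $|\bar\K|\leq3^{d+1}|\K|$. At most $C^k$ connected sets of size $k$ contain $c$. The sum is thus bounded by $|Z_{\A\setminus c}|\sum_{k\geq1}(C\eta)^k$, which proves \eqref{eq:ratio} for small $\eta$.

It follows that $\log Z_\A$ has an analytic branch vanishing at $y=0$, with $|\log Z_\A|\leq|\A|$. Write $\log Z_\A=\sum_mD_my^m$, where $m=(m_{j,c})$ is a multi-index. Call the set of cells that occur in $m$ its support. Setting the other variables to zero shows that $D_m$ can be computed with $\A$ equal to the support. This has three consequences.
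\begin{itemize}
\item By Cauchy's estimate, $|D_m|\leq|m|\delta_1^{-|m|}$.
\item $D_m=0$ if the support is disconnected, because $Z_\A$ then factorizes.
\item $D_m=0$ if $|m|\leq1$, because the variables are centered.
\end{itemize}
At most $C^k$ multi-indices with $|m|=k$ have a connected support containing a given cell. Hence, for some $C_1$, the sum of $|D_m|$ over these multi-indices is at most $C_1^k$.

Let $\delta_0=(\delta_1/2)\wedge(1/2C_1)$, and substitute $y_{j,c}=z_jl^j(c)$. The monomials that involve only the index $j$ add up to $\Lambda^j(z_j)$. Each of them is divisible by $y_{j,c}y_{j,c'}$ for some $c\sim c'$. So $|\Lambda_k^j|\leq C_1^k(l_*^j)^{k-2}[l^j,l^j]$.

Let $H$ be the sum of the remaining monomials. Each has a connected support and involves at least two indices. It is therefore divisible by $y_{j,c}y_{j',c'}$ for some $j<j'$ and $c\sim c'$. Bounding the other factors by $\delta_0$, we get
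\[
|H(z)|\leq\sum_{j<j'}|z_jz_{j'}|[l^j,l^{j'}]\sum_{k\geq2}C_1^k\delta_0^{k-2},
\]
and the last series converges.
\end{proof}

\begin{lemma}
\label{lem:kac}
The following hold for all integers $q\geq1$ and all $h>0$, with $C$ independent of $q$, $h$, $\eps$ and the starting points.
\begin{itemize}
\item[(i)] $\E_B\{l(c)\}\leq C/a$ and $\E_B\{\sum_cl(c)^q\}\leq q!(C/a)^{q-1}at$. The variable $A=a^2\int_0^\infty\phi(s,B_s)ds$ satisfies $\E_B\{A^q\}\leq q!C^q$.
\item[(ii)] If $\gamma,\gamma'$ are independent paths of duration at most $h$, then $\|I(\gamma,\gamma')\|_{B,q}\leq Cq^2v(h/q)$.
\item[(iii)] If $B,B'$ are independent, then $J(h)=a^2\int_0^h\int_0^h\phi(s+s',B_s-B'_{s'})dsds'$ satisfies $\|J(h)\|_{B,q}\leq Cq^2v((h\wedge\tau)/q)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A path can be in a given cell only during a time interval of length $M\tau$. Since $\mu$ is nonincreasing, the expected time spent there is at most $C\int_0^{2M\tau}\mu\leq Ca^{-2}$, from any starting point. The same bound holds for the time that $(s,B_s)$ spends in the support of $\phi$. Write the $q$-th power as $q!$ times an integral over ordered times, and integrate out the latest time repeatedly using the Markov property. This gives $\E_B\{A^q\}\leq q!C^q$ and $\E_B\{l(c)^q\}\leq q!(C/a)^{q-1}\E_B\{l(c)\}$. Finally, $\sum_cl(c)=at$.

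(ii) Let $m(c_1,\ldots,c_q)=\E_B\{\prod_il(c_i)\}$, and define $m'$ in the same way from $\gamma'$. Put
\[
G(c)=a\int_0^\infty e^{-qs/h}\,\Pb_B\big((-s,B_s)\in Q_c-Q_0\big)ds.
\]
Order the times as $0=s_0<s_1<\cdots<s_q\leq h$, and use $1\leq e^q\prod_ie^{-q(s_i-s_{i-1})/h}$. An increment that leads from $Q_{c'}$ to $Q_c$ lies in $Q_{c-c'}-Q_0$. Therefore
\[
m(c_1,\ldots,c_q)\leq e^q\sum_\pi\prod_{i=1}^qG(c_{\pi(i)}-c_{\pi(i-1)}),
\]
where $\pi$ runs over the permutations and $c_{\pi(0)}$ is the cell of the starting point. Hence $\|m\|_{\ell^2}\leq q!e^q\|G\|_{\ell^2}^q$, and the same holds for $m'$.

The sets $Q_c-Q_0$ have bounded overlap, and the difference of two points of such a set lies in the support of $\phi$. Since $B_s-B'_{s'}$ has the law of $B_{s+s'}$,
\[
\|G\|_{\ell^2}^2\leq Ca^2\int_0^\infty\!\!\int_0^\infty e^{-q(s+s')/h}1_{|s-s'|\leq2M\tau}\,\mu(s+s')dsds'\leq Cv(h/q).
\]
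For any shift $c_*\in\Z^{1+d}$, the Cauchy-Schwarz inequality gives
\[
\E_B\Big\{\Big(\sum_cl(c)l'(c+c_*)\Big)^q\Big\}\leq\|m\|_{\ell^2}\|m'\|_{\ell^2}\leq(q!e^q)^2\big(Cv(h/q)\big)^q.
\]
The claim follows from \eqref{eq:Il}.

(iii) Only times $s,s'\leq h'=h\wedge2M\tau$ contribute to $J(h)$, and these satisfy $|s-s'|\leq2M\tau$. So $J(h)\leq I(\gamma,\gamma')$ for two independent paths of duration $h'$ with a common starting point. Apply (ii) and the inequality $v(h'/q)\leq4M^2v((h\wedge\tau)/q)$.
\end{proof}

\end{document}
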